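\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\st}{\operatorname{St}}
\newcommand{\Qtype}{\mathsf Q}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
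\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\title{Meet-prime $T$-ideals and Eulerian trails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $T$-ideal $I$ is meet-prime if $T\cap T'\subseteq I$ forces
$T\subseteq I$ or $T'\subseteq I$. Zheng and Zhu recently proved Berele's
conjecture that products of verbally prime $T$-ideals have this property.
We determine all meet-prime $T$-ideals over any field of characteristic
zero. They are indexed by labelled words that are rigid as Eulerian trails,
together with certain representations of their symmetry groups. The main
tool is a family of surjective homomorphisms from the lattice of $T$-ideals
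to submodule lattices of finite-dimensional semisimple modules, which also
classifies the irreducible $T$-ideals. We show that a nonzero intersection
of $T$-ideals represented with radicals of bounded nilpotency index is
attained on a finite subfamily. As an application, a product of nonzero
verbally prime $T$-ideals and copies of the free algebra is meet-prime
exactly when the free algebra occurs at most twice.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\kk$ be a field of characteristic zero, and let $\F$ be the free
associative $\kk$-algebra without unit on countably many generators. The
$T$-ideals of $\F$ form a lattice, dual to the lattice of varieties of
associative algebras. Kemer's theory represents each nonzero member of this
lattice by the Grassmann envelope of a finite-dimensional superalgebra and
lists the verbally prime members; see \cite{GZ,Kemer}.

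Intersections of $T$-ideals record the identities of direct products. A
$T$-ideal $I$ is \emph{irreducible} if it is not the intersection of two
larger $T$-ideals. It is \emph{meet-prime} if, for all $T$-ideals $T,T'$,
\[
T\cap T'\subseteq I\quad\Longrightarrow\quad
T\subseteq I\ \text{ or }\ T'\subseteq I .
\]
Meet-prime ideals are irreducible, but not conversely. The ideals $0$ and
$\F$ are trivially meet-prime.

Berele \cite[Conjecture~3]{Berele} conjectured that every product of proper
verbally prime $T$-ideals is meet-prime. Zheng and Zhu
\cite[Theorem~5.2]{ZZ} proved this. Their theorem also covers infinite
intersections, provided that the representing superalgebras have semisimple
quotients of bounded dimension and radicals of bounded nilpotency index. It
supplies a family of meet-prime ideals, but no necessary condition. In this
paper we find all meet-prime ideals, and we strengthen the statement on
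infinite intersections.

The answer is given in terms of words. A \emph{colour} is one of the
graded-simple superalgebras $\Mat_{p|q}$ and $\Qtype_n$. The colours
$\Mat_{p|p}$ and $\Qtype_n$ are called \emph{balanced}. We use a null letter
$0$, and other letters $v$, each labelled by a colour and a partition
$\lambda_v$. Only the null letter may follow itself. A word
$w=v_0\cdots v_k\ne0$ is an Eulerian trail in the quiver with arrows
$v_{j-1}\to v_j$. It is \emph{rigid} if all Eulerian trails with the same
endpoints, subject to a parity condition at balanced letters, spell $w$ up
to renaming of letters. The symmetries of $w$ give a finite group $G_w$ and
a twisted group algebra $R_w$. See Definitions~\ref{def:word}
and~\ref{def:Rw}.

\begin{maintheorem}[Theorem~\ref{thm:classification}]\label{main:class}
The nonzero proper meet-prime $T$-ideals are in bijection with the pairs
$(w,D)$, where $w$ is a rigid word up to isomorphism, $D$ is a simple
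component of $R_w$ that is a division algebra, and each letter $v\ne0$ of
$w$ satisfies the following conditions.
\begin{enumerate}
\item If $v$ occurs once, then $\lambda_v$ is $\varnothing$, $(1^{2j})$,
$(j,1)$, $(2,2)$ or $(2,1,1)$, where $j\ge1$.
\item If $v$ occurs twice, then $\lambda_v$ has at most one row.
\item If $v$ occurs at least three times, then $\lambda_v=\varnothing$.
\end{enumerate}
\end{maintheorem}

The products in Berele's conjecture correspond to the words with distinct
non-null letters and empty partitions. In general, rigidity is a finite
condition to be checked on the word. When no balanced letter is repeated,
we list the rigid words by a recursion (Proposition~\ref{prop:shape}). This
makes the classification fully explicit for identities of
finite-dimensional algebras (Corollary~\ref{cor:affine}).

Our second result concerns infinite families. Here $\E(B)$ is the Grassmann
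envelope of $B$, and $J(B)$ is the radical.

\begin{maintheorem}[Theorem~\ref{thm:infinite}]\label{main:infinite}
Let $T_i=\Id(\E(B_i))$, $i\in\Omega\ne\varnothing$, where the $B_i$ are
finite-dimensional superalgebras over algebraically closed extensions of
$\kk$, and $J(B_i)^\nu=0$ for a fixed $\nu$. If $\bigcap_iT_i\ne0$, then this
intersection is attained on a finite subfamily. Hence every meet-prime
$T$-ideal containing it contains some $T_i$.
\end{maintheorem}

The dimension bound of \cite{ZZ} is thus replaced by the weaker requirement
that the intersection be nonzero. Neither remaining hypothesis can be
omitted (Example~\ref{ex:sharp}). We also find the $T$-ideals for which no
hypothesis on the family is needed (Proposition~\ref{prop:complete}).

The third result extends Berele's conjecture in two directions. Products
with factors $\F$ appear in the identities of arrow ideals of path algebras
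\cite[Section~8]{ZZ}.

\begin{maintheorem}[Theorem~\ref{thm:products}]\label{main:products}
\leavevmode
\begin{enumerate}
\item A product of nonzero proper verbally prime $T$-ideals and copies of
$\F$ is meet-prime if and only if $\F$ occurs at most twice.
\item Let $\kk$ be algebraically closed. A product of two meet-prime
$T$-ideals is meet-prime whenever one of them is the ideal of identities of
a nonzero unital algebra.
\end{enumerate}
\end{maintheorem}

All three results rest on a description of the whole lattice. To certain
coloured quivers $\Gamma$, called diagrams, we attach finite-dimensional
modules $W_\Gamma$.

\begin{maintheorem}[Theorem~\ref{thm:lattice} and
Proposition~\ref{prop:stable}]\label{main:lattice}
Each $W_\Gamma$ is semisimple, and there is a surjective homomorphism
$T\mapsto T_\Gamma$ from the lattice of $T$-ideals to the lattice of
submodules of $W_\Gamma$. These homomorphisms separate $T$-ideals. The
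nonzero proper irreducible $T$-ideals are in bijection with the isomorphism
classes of pairs $(\Gamma,U)$, where $U$ is a maximal submodule of
$W_\Gamma$.
\end{maintheorem}

The main step is Theorem~\ref{thm:null}. It says that a generalized identity
which holds for every choice of its semisimple coefficients follows from
ordinary identities. Its proof develops two ideas of Zheng and Zhu
\cite{ZZ}: separating eigenvalues by a Vandermonde-type polynomial, and
passing to a finite exterior algebra. Truncated free products of a
semisimple algebra with a free algebra come from Kemer's theory of
fundamental algebras. Procesi \cite{Procesi} uses them to show that
irreducible $T$-ideals containing the Capelli identities are the identities
of fundamental algebras, and notes that the converse fails. That the
semisimple part is an invariant of the identities of such algebras is due
to Procesi \cite{Procesi} and to Aljadeff and Karasik \cite{AK}. Quivers of
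a different kind are used in PI theory by Belov, Rowen and Vishne
\cite{BRV}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:null} treats
identities with semisimple coefficients. Section~\ref{sec:diagrams}
constructs the lattice homomorphisms. Section~\ref{sec:class} computes their
targets and proves the classification. Sections~\ref{sec:infinite}
and~\ref{sec:products} give the applications to infinite intersections and
to products.

\section{Preliminaries}\label{sec:prelim}

Algebras are associative and need not have a unit. We write $R^+$ for the
algebra obtained by adjoining a unit to $R$, and $R*R'$ for the free
product. Homomorphisms of superalgebras are $\kk$-linear and preserve
parity, but need not preserve units. Identities always have coefficients in
$\kk$.

\subsection{Superalgebras and Grassmann envelopes}

For $b=b_0+b_1$ in a superalgebra, let $\bar b=b_0-b_1$. Let $\E$ and
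$\E^{(q)}$ be the exterior algebras on countably many and on $q$ generators.
We write $\E(B)=B_0\otimes\E_0\oplus B_1\otimes\E_1$ for the Grassmann
envelope, and $B_\E=B\hot\E$ for the graded tensor product.

\begin{definition}
A \emph{colour} is either the algebra $\Mat_{p|q}$ of matrices over $\kk$
with $p$ even and $q$ odd indices, where $p\ge q\ge0$ and $p\ge1$, or
$\Qtype_n=\Mat_n(\kk)\otimes\kk[u]/(u^2-1)$ with $u$ odd. It is
\emph{balanced} if it contains an odd unit, that is, if it is $\Mat_{p|p}$
or $\Qtype_n$.
\end{definition}

A colour $S$ has the following standard properties; see \cite{Wall}.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Left and right multiplication, with the sign rule, give
$S\hot S^{\mathrm{op}}\cong\End_\kk(S)$. Hence the supercentre of $S$ is
$\kk$, and each unital graded $S$-bimodule is spanned by the products $az$,
where $a\in S$ and $z$ supercommutes with $S$.
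\item Each automorphism of $S$ is $c\mapsto(-1)^{|b||c|}bcb^{-1}$ for a
homogeneous unit $b$.
\item There is an even separability element $\sum a_i\otimes b_i$: it
satisfies $\sum a_ib_i=1$ and $\sum ca_i\otimes b_i=\sum a_i\otimes b_ic$
for $c\in S$. The same holds for finite products of colours.
\end{enumerate}

We use Kemer's theorems, with the graded Wedderburn--Malcev decomposition,
in the following form \cite{AKB,GZ,Kemer}.

\begin{theorem}\label{thm:kemer}
The nonzero $T$-ideals are the ideals $\Id(\E(B))$, where $B$ is a
finite-dimensional superalgebra over an algebraically closed field
$\KK\supseteq\kk$. Such an algebra has the form
$B=(S\otimes\KK)\oplus J(B)$, with $S$ a finite product of colours. The
nonzero proper verbally prime $T$-ideals are the ideals $\Id(\E(S))$ with
$S$ a colour.
\end{theorem}

\subsection{Values of \texorpdfstring{$T$}{T}-ideals on superalgebras}

Let $f\in\F$ be multilinear, and let $b_1,\dots,b_n$ be homogeneous elements
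of a superalgebra $B$. Let $f^*(b_1,\dots,b_n)$ be the value of $f$ in which
each monomial is multiplied by the sign of the permutation it induces on the
odd $b_i$. In $B_\E$ we have
\begin{equation}\label{eq:sign}
f^*(b_1\otimes\eta_1,\dots,b_n\otimes\eta_n)
=\pm f^*(b_1,\dots,b_n)\otimes\eta_1\cdots\eta_n ,
\end{equation}
where the sign depends only on the parities.

\begin{definition}
For a $T$-ideal $T$, let $T(B)$ be the span of all $f^*(b_1,\dots,b_n)$ with
$f\in T$ multilinear.
\end{definition}

This is a graded ideal. A homomorphism $B\to B'$ maps $T(B)$ into $T(B')$,
and onto it if the homomorphism is surjective. The map $T\mapsto T(B)$
preserves arbitrary sums, and $T(B_\E)=T(B)\otimes\E$. Finally, $T(B)=0$ if
and only if $T\subseteq\Id(\E(B))$.

The next lemma is a form of \cite[Lemmas~3.2 and~3.4]{ZZ}, with a cruder
bound.

\begin{lemma}\label{lem:finite}
Let $T=\Id(\E(B))$ with $B$ as in Theorem~\ref{thm:kemer}, and let $\Phi_d$
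be a free superalgebra on $d$ homogeneous generators. If $g\in\Phi_d$ is
killed by all homomorphisms to $B\hot\E^{(d\dim_\KK B)}$, then
$g\in T(\Phi_d)$.
\end{lemma}

\begin{proof}
Evaluate $g$ at generic elements $\sum_jb_j\otimes\xi_{ij}$, where the $b_j$
form a homogeneous basis of $B$ and the $\xi_{ij}$ are free supercommuting
variables of the appropriate parities. At most $d\dim B$ of these variables
are odd. A nonzero value would stay nonzero on sending the odd variables to
distinct exterior generators and the even ones to suitable scalars. So the
value is zero, and $g$ is a graded identity of $B_\E$.

The complete linearizations of the multihomogeneous components of $g$ are
then graded identities too. Each has the form $f^*(y_1,\dots,y_n)$ with
$f\in\F$ multilinear. By \eqref{eq:sign}, $f^*$ vanishes on $B$, so $f\in T$.
Identifying the variables again gives $g\in T(\Phi_d)$.
\end{proof}

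\section{Identities with semisimple coefficients}\label{sec:null}

In this section we describe $T(A)$ when $A$ is a retract of the free product
of a semisimple superalgebra and a free superalgebra. We first solve the
corresponding problem for graded identities, building the semisimple
coefficients one factor at a time.

Let $\Phi$ be the free superalgebra on even generators $x_i^0$ and odd
generators $x_i^1$, $i\ge1$. Fix a finite-dimensional superalgebra $C$ over
an algebraically closed field $\KK\supseteq\kk$.

\begin{definition}
For a superalgebra $A$, let $\mathcal N(A)$ be the intersection of the
kernels of all homomorphisms $A\to C$. Let $\mathcal V(A)$ be the ideal
generated by the images of $\mathcal N(\Phi)$ under all homomorphisms
$\Phi\to A$. A superalgebra $R$ is \emph{adequate} if
$\mathcal N(R*\Phi)=\mathcal V(R*\Phi)$.
\end{definition}

We have $\mathcal V(A)\subseteq\mathcal N(A)$. Homomorphisms preserve both
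ideals, so their equality passes to retracts. The zero algebra is adequate.
Since $\Phi*\Phi\cong\Phi$, every retract of $R*\Phi$ is adequate when $R$ is.

Put $x_i=x_i^0+x_i^1$. Let $L_n(R)\subseteq R*\Phi$ be spanned by the
monomials $c_0y_1c_1\cdots y_nc_n$, where $c_j\in R^+$ (with $c_0\in R$ if
$n=0$), and $y_1,\dots,y_n$ is a permutation of $x_1,\dots,x_n$ with some
terms barred. By linearization, $R$ is adequate as soon as
$\mathcal N\cap L_n(R)\subseteq\mathcal V$ for all $n$.

We consider $2n+2$ \emph{slots}: the two sides of each $x_i$ and the two
sides of the whole expression. For $c\in R^+$ and a slot $a$, let $c^{(a)}$
be the operator inserting $c$ in that slot. For example, at the left of
$x_i$ it substitutes $cx_i$ for $x_i$, and hence $\bar c\bar x_i$ for
$\bar x_i$. These operators preserve $\mathcal N$ and $\mathcal V$, and
operators at different slots commute.

\begin{lemma}\label{lem:vandermonde}
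Let $R=R'\times R''$ be adequate. Let $z$ be a homogeneous non-zero-divisor
of $R''$ commuting with all its elements. Suppose that
$R''[z^{-1}]=M\otimes\kk[z^{\pm1}]$ for a unital graded subalgebra $M$. Put
$\varepsilon=(-1)^{|z|}$, and let $\Lambda\subset\kk^\times$ be a finite set
with $\varepsilon\Lambda=\Lambda$. Then the superalgebra
\[
S=R'\times\Bigl(M\otimes\kk[z]\big/\bigl(\textstyle\prod_{\lambda\in\Lambda}
(z-\lambda)\bigr)\Bigr)
\]
is adequate.
\end{lemma}

\begin{proof}
Let $\widetilde R=R'\times R''[z^{-1}]$, and let $\pi:\widetilde R\to S$ be
the natural map. Write $\pi(z)=\sum_{\lambda\in\Lambda}\lambda e_\lambda$
with orthogonal idempotents $e_\lambda$, and put
$e_0=1-\sum_{\lambda\in\Lambda}e_\lambda\in S^+$. These idempotents commute
with $S$, and $\bar e_\lambda=e_{\varepsilon\lambda}$.

Let $g\in\mathcal N(S*\Phi)\cap L_n(S)$. For a function $\ell$ from the slots
to $\Lambda\cup\{0\}$, let $E_\ell=\prod_ae_{\ell(a)}^{(a)}$. Since
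$\sum_\ell E_\ell=1$, we may assume that $g=E_\ell g$. Then $g$ is a sum of
monomials whose coefficients are $ce_\lambda$, with $c\in M$ if
$\lambda\ne0$ and $c\in(R')^+$ if $\lambda=0$. Here $e_\lambda$ is the
idempotent inserted by $E_\ell$ from each of the two adjacent slots. Erasing
these idempotents gives $g'\in L_n(\widetilde R)$ with $E_\ell\pi(g')=g$.

Put $Z_a=z^{(a)}$ and
\[
\Delta=\prod_{\ell(a)\ne0}Z_a\ \cdot
\prod_{\substack{a,b,\ \delta\in\{1,\varepsilon\}\\ \ell(a)\ne\delta\ell(b)}}
(Z_a-\delta Z_b).
\]
Every coefficient of $g'$ in $M$ is adjacent to a slot with $\ell(a)\ne0$.
Hence $\Delta^{r_0}g'\in L_n(R)$ for some $r_0$. Let $h=\Delta^rg'$, where
$r=r_0+(2n+2)(1+\dim_\KK C)$. Then $E_\ell\pi(h)=\Delta(\ell)^rg$, and the
scalar $\Delta(\ell)$ is nonzero. It therefore suffices to prove that
$h\in\mathcal N(R*\Phi)$: adequacy of $R$ then gives $h\in\mathcal V$, and so
$g\in\mathcal V$.

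Let $\rho:R\to C$ be a homomorphism, and let $h^\rho:C^n\to C$ be the
resulting multilinear map. We must show that $h^\rho=0$. Let
$f_\xi\in\KK\oplus C$, $\xi\in\KK$, be the spectral idempotents of $\rho(z)$.
They commute with $\rho(R)$, and $\bar f_\xi=f_{\varepsilon\xi}$. For a tuple
$\mu=(\mu_a)$ of eigenvalues, let $F_\mu$ be the operator on multilinear maps
that inserts $f_{\mu_a}$ in each slot $a$. On these maps, let $Z_a$ insert
$\rho(z)$. Since $\sum_\mu F_\mu=1$, it is enough to show that each
$F_\mu h^\rho$ vanishes.

Suppose that $\Delta(\mu)=0$. Then $\Delta$ lies in the ideal generated by
the $Z_a-\mu_a$, and $(Z_a-\mu_a)^{1+\dim C}F_\mu=0$. Thus
$\Delta^{r-r_0}F_\mu=0$, and $F_\mu h^\rho=0$.

Suppose that $\Delta(\mu)\ne0$. For $\lambda\in\Lambda\cup\{0\}$, put
\[
\Sigma_\lambda=\{\delta\mu_a\mid \delta\in\{1,\varepsilon\},\
\delta\ell(a)=\lambda\}.
\]
These sets are pairwise disjoint,
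$\Sigma_{\varepsilon\lambda}=\varepsilon\Sigma_\lambda$, and
$0\notin\Sigma_\lambda$ for $\lambda\ne0$. For $\lambda\in\Lambda$, let
$f^\lambda=\sum_{\xi\in\Sigma_\lambda}f_\xi$, and let
$f=\sum_{\lambda\in\Lambda}f^\lambda$. Then $f$ is an even idempotent of $C$
annihilating $\rho(R')$, and $\rho(z)f$ is invertible in $fCf$. So
$c\mapsto\rho(c)f$ extends from $R''$ to a homomorphism $\widetilde\rho$ on
$R''[z^{-1}]$. Define a homomorphism $\rho':S\to C$ by $\rho'=\rho$ on $R'$
and $\rho'(ce_\lambda)=\widetilde\rho(c)f^\lambda$ for $c\in M$ and
$\lambda\in\Lambda$.

Consider a coefficient $ce_\lambda$ of $g$. An idempotent $\phi$ inserted
next to it by $F_\mu$ belongs to an eigenvalue in $\Sigma_\lambda$. Hence
$\phi\rho(z^jc)=\phi\rho(z)^j\rho'(ce_\lambda)$ whenever $z^jc\in R^+$. This
includes $\lambda=0$, because then $\phi f=0$. Comparing monomials, we obtain
$F_\mu h^\rho=\Delta^rF_\mu g^{\rho'}$. The right side is zero, since
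$g\in\mathcal N(S*\Phi)$.
\end{proof}

We now pass from graded identities to $T$-ideals.

\begin{theorem}\label{thm:null}
Let $S$ be a finite product of colours, and let $A$ be a finitely generated
retract of $S*\Phi$.
\begin{enumerate}
\item If $T=\Id(\E(B))$ with $B$ as in Theorem~\ref{thm:kemer}, then $T(A)$
is the intersection of the kernels of all homomorphisms $A\to B_\E$.
\item $(T\cap T')(A)=T(A)\cap T'(A)$ for all $T$-ideals $T$ and $T'$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $S$ is adequate for every $C$. The algebra $z\kk[z]$,
with $z$ even, is a retract of $\Phi$. Lemma~\ref{lem:vandermonde}, with
$R'=0$ and $M=\kk$, shows that $\kk^m$ is adequate for all $m$. The path
algebra of a quiver with $m$ vertices and finitely many homogeneous arrows
is a retract of $\kk^m*\Phi$, so it is adequate. In particular, so is a
finite product of path algebras of oriented cycles.

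Let $R''$ be the path algebra of an oriented cycle of length $n$, and let
$z$ be the sum of its closed paths of length $n$. Sending the arrows to
$E_{12},\dots,E_{n-1,n},zE_{n1}$ identifies $R''[z^{-1}]$ with
$\Mat_n(\kk)\otimes\kk[z^{\pm1}]$. By choosing the parities of the arrows we
can arrange that $M=\Mat_{p|q}$ and $z$ is even, or that $M=\Mat_{n|0}$ and
$z$ is odd. With $\Lambda=\{1\}$ or $\Lambda=\{1,-1\}$, respectively,
Lemma~\ref{lem:vandermonde} replaces $R''$ by $\Mat_{p|q}$ or $\Qtype_n$.
Treating the cycles in turn shows that $S$ is adequate. Hence
$\mathcal N(A)=\mathcal V(A)$.

For (i), every homomorphism $A\to B_\E$ kills $T(A)$, because $T(B_\E)=0$.
Conversely, choose a surjection $\pi:\Phi_d\to A$, and take
$C=B\hot\E^{(d\dim B)}$. Homomorphisms $\Phi\to A$ lift to $\Phi_d$, so
$\mathcal V(A)=\pi(\mathcal N(\Phi_d))$. By Lemma~\ref{lem:finite},
$\mathcal N(A)=\mathcal V(A)\subseteq T(A)$. An element killed by all
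homomorphisms to $B_\E$ lies in $\mathcal N(A)$, which proves (i).

For (ii), we may assume that $T$ and $T'$ are nonzero. Represent them by $B$
and $B'$, extending scalars to a common field. Then $B\times B'$ represents
$T\cap T'$, and (ii) follows from (i).
\end{proof}

\section{Diagrams and the lattice of \texorpdfstring{$T$}{T}-ideals}
\label{sec:diagrams}

We now attach a finite-dimensional space to each diagram and determine
exactly which subspaces are cut out by $T$-ideals. We then show that these
subspaces determine the $T$-ideals.

\subsection{The module of a diagram}

\begin{definition}
Consider a finite quiver $\Gamma$ with marked vertices $s$ and $t$, possibly
equal. Each vertex $v$ carries a colour $S_v$, except for at most one
\emph{null vertex} $0$, for which we put $S_0=\kk$. Loops at non-null
vertices are \emph{central loops}; all other arrows are \emph{links}. A
\emph{trail} is a path from $s$ to $t$ using each link exactly once and no
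central loop. We call $\Gamma$ a \emph{diagram} if some trail visits every
vertex, and $\Gamma$ is not the null vertex with no arrows. Isomorphisms of
diagrams preserve the colours, the null vertex, $s$ and $t$.

The \emph{in-ports} are the heads of the links and a start mark at $s$. The
\emph{out-ports} are the tails of the links and an end mark at $t$. At each
visit to $v$, a trail pairs an in-port with an out-port. Let $m_v$ be the
number of visits to $v$, and $l_v$ the number of central loops at $v$.
\end{definition}

\begin{definition}
Let $S_\Gamma=\prod_{v\ne0}S_v$. Let $e_v$ be the unit of $S_v$, and put
$e_0=1-\sum_{v\ne0}e_v\in S_\Gamma^+$. The superalgebra $A_\Gamma$ is
generated by $S_\Gamma$ and the arrows, which are even. The relations are
$x=e_vxe_{v'}$ for each arrow $x:v\to v'$, and $cx=xc$ for $c\in S_v$ and
each central loop $x$ at $v$.

Let $P_\Gamma\subseteq e_sA_\Gamma e_t$ be the part of degree one in every
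arrow. For a central loop $x$ at $v$, let
$\partial_x:P_\Gamma\to P_{\Gamma-x}$ substitute $e_v$ for $x$. Define
\[
W_\Gamma=\bigcap_x\ker\partial_x,\qquad T_\Gamma=T(A_\Gamma)\cap W_\Gamma .
\]
\end{definition}

The algebra $A_\Gamma$ is a retract of $S_\Gamma*\Phi$. A section sends a
link $x$ to $e_vxe_{v'}$, and a central loop $x$ to $\sum a_ixb_i$, with
$a_i,b_i$ as in (S3). The ideal $T(A_\Gamma)$ is multigraded by the degrees
in the arrows, and is closed under multiplication by all $e_v$, including
$e_0$.

For a trail $\tau$ visiting $v_0,\dots,v_k$, put
$Y_\tau=S_{v_0}\otimes\dots\otimes S_{v_k}$. Let $D(m,l)$ be the
$\Sg_l$-module of multilinear elements of
$\kk\langle x_1,\dots,x_l\rangle^{\otimes m}$ that are killed by each
substitution $x_i\mapsto1$; here the free algebra is unital. Recording the
loops traversed during each visit gives
\begin{equation}\label{eq:W}
W_\Gamma=\bigoplus_\tau W_\tau,\qquad
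W_\tau=Y_\tau\otimes\bigotimes_{v\ne0}D(m_v,l_v).
\end{equation}

The next lemma is the analogue of Specht's reduction to proper polynomials.

\begin{lemma}\label{lem:proper}
There is a projection $\pr:P_\Gamma\to W_\Gamma$ that maps
$T(A_\Gamma)\cap P_\Gamma$ onto $T_\Gamma$ for every $T$. If
$T_{\Gamma'}\subseteq T'_{\Gamma'}$ for $\Gamma'=\Gamma$ and for all
$\Gamma'$ obtained from $\Gamma$ by deleting central loops, then
$T(A_\Gamma)\cap P_\Gamma\subseteq T'(A_\Gamma)$.
\end{lemma}

\begin{proof}
Choose an in-port at each non-null vertex. Let
$\iota_x:P_{\Gamma-x}\to P_\Gamma$ insert the loop $x$ at the chosen port of
its vertex. This is a substitution $y\mapsto yx$ or left multiplication by
$x$. So $\iota_x$ and $\partial_x$ preserve the values of every $T$-ideal.
We have $\partial_x\iota_x=1$, and
$\partial_{x'}\iota_x=\iota_x\partial_{x'}$ for $x'\ne x$. Therefore
$\pr=\prod_x(1-\iota_x\partial_x)$, in any fixed order, is a projection with
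the required property. For $g\in T(A_\Gamma)\cap P_\Gamma$, the difference
$g-\pr g$ lies in $\sum_x\iota_x(T(A_{\Gamma-x})\cap P_{\Gamma-x})$. The last
assertion follows by induction on the number of central loops.
\end{proof}

\begin{definition}
For a port $a$ at $v$ and homogeneous $b\in S_v$, the \emph{port operator}
$b_a$ inserts $b$ at $a$ in each monomial, with the sign $(-1)^{|b|\kappa}$.
Here $\kappa$ is the parity of everything to the left of the insertion. Let
$\mathcal K$ be the algebra generated by these operators on $P_\Gamma$.

Fix a reference trail. For a vertex $v$ of balanced colour, the operator
$\epsilon_v$ multiplies monomials along $\tau$ by the sign of the permutation
relating the pairing of $\tau$ at $v$ to the reference pairing.

Let $\mathcal H_\Gamma$ be the algebra of operators on $W_\Gamma$ generated by
$\mathcal K$, the $\epsilon_v$ and $\Aut\Gamma$. Its submodules are called
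\emph{stable subspaces}.
\end{definition}

Operators at different ports supercommute. During each visit, the in-port
multiplies the corresponding factor of $Y_\tau$ on the left, and the out-port
multiplies it on the right. Thus (S1) gives, for every trail $\tau$,
\begin{equation}\label{eq:K}
\mathcal K\cong\widehat{\bigotimes_{\text{in-ports}}}S_v\ \hot\
\widehat{\bigotimes_{\text{out-ports}}}S_v^{\mathrm{op}}\cong\End_\kk(Y_\tau).
\end{equation}

\begin{lemma}\label{lem:stable}
Stable subspaces are graded and invariant under the automorphisms of each
$S_v$. For every $T$-ideal $T$, the subspace $T_\Gamma$ is stable.
\end{lemma}

\begin{proof}
Let $\alpha$ be the automorphism of $S_v$ given by a unit $b$ as in (S2). On
monomials along $\tau$ it acts as $\prod b_a(b^{-1})_{a'}$, the product
running over the pairs $(a,a')$ formed by $\tau$ at $v$. If $b$ is even, this
product does not depend on $\tau$. If $b$ is odd, the factors anticommute, so
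it depends on $\tau$ exactly through the sign of the pairing. Hence $\alpha$
acts as a unit of $\mathcal K$, multiplied by $\epsilon_v$ if $b$ is odd.
This proves the first assertion, since the parity automorphism is a product
of such $\alpha$.

Automorphisms of $\Gamma$ and of the $S_v$ extend to $A_\Gamma$, and so
preserve $T_\Gamma$. To treat $b_a$, choose $0\ne\eta\in\E$ of the same parity
as $b$. Inserting the even element $\eta b$ at $a$ is a homomorphism
$A_\Gamma\to(A_\Gamma)_\E$, or a multiplication if $a$ is a mark. It sends
$g\in P_\Gamma$ to $\eta\,b_a(g)$. Since
$T((A_\Gamma)_\E)=T(A_\Gamma)\otimes\E$, the operator $b_a$ preserves
$T_\Gamma$. By the first paragraph, so does each $\epsilon_v$.
\end{proof}

\subsection{Realization and detection}

Let $U\ne W_\Gamma$ be stable. Let $K\subseteq A_\Gamma$ be spanned by $U$, by
the monomials with a repeated arrow, and by the monomials in
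$e_vA_\Gamma e_{v'}$ that contain every arrow, for $(v,v')\ne(s,t)$. This is a
graded ideal, and $K\cap W_\Gamma=U$. Put
\[
B(\Gamma,U)=A_\Gamma/K .
\]
If $\Gamma$ has $n$ arrows, this finite-dimensional algebra has semisimple
part $S_\Gamma$, and its radical $J$ satisfies $J^{n+1}=0$. We order the pairs
$\|\Gamma\|=(\dim S_\Gamma,n)$ lexicographically.

\begin{lemma}\label{lem:compare}
Let $B=B(\Gamma,U)\otimes\KK$, with $\KK$ algebraically closed. Let
$\rho:A_{\Gamma'}\to B_\E$ be a homomorphism with $\rho(W_{\Gamma'})\ne0$.
Then $\|\Gamma'\|\le\|\Gamma\|$, and equality implies $\Gamma'\cong\Gamma$.
If $\Gamma'=\Gamma$, then $\rho(U)=0$.
\end{lemma}

\begin{proof}
The subspace $U\otimes\KK$ is stable over $\KK$, so we may assume that
$\kk=\KK$. Let $\mathfrak n$ be the kernel of $B_\E\to S_\Gamma$; it is a nil
ideal. For each non-null vertex $v$ of $\Gamma'$, the space $W_{\Gamma'}$ lies
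in the ideal generated by $e_v$. So the idempotent $\rho(e_v)$ is nonzero and
is not in $\mathfrak n$. Hence the induced map $\alpha:S_{\Gamma'}\to S_\Gamma$
is injective. There is nothing more to prove unless it is bijective, as we
now assume.

Let $\sum a_i\otimes b_i$ be an even separability element of
$S_{\Gamma'}^+$. Conjugating $\rho$ by the even unit
$\sum\alpha(a_i)\rho(b_i)\in1+\mathfrak n$, we arrange that $\rho=\alpha$ on
$S_{\Gamma'}$. The map $\alpha$ is composed of a colour-preserving bijection
of the non-null vertices and automorphisms of the colours.

Each link is now sent into $J\otimes\E$. By (S1), a central loop at $v$ is
sent to $\alpha(e_v)\otimes\eta+j$, with $\eta\in\E_0$ and $j\in J\otimes\E$.
The definition of $W_{\Gamma'}$ shows that dropping the first term does not
change $\rho$ on $W_{\Gamma'}$. We may thus assume that all arrows are sent
into $J\otimes\E$. It follows that $\Gamma'$ has at most $n$ arrows.

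Suppose that it has exactly $n$. Then only the parts of degree one of the
images of the arrows contribute to $\rho(W_{\Gamma'})$. Lift these parts to
$(A_\Gamma)_\E$, preserving the defining relations by means of (S3), and
expand by multilinearity. The restriction of $\rho$ to $W_{\Gamma'}$ becomes a
sum of maps given by $\alpha$ and by substitutions
\[
x\mapsto b\,\gamma(x)\,b'\otimes\eta\quad\text{for links},\qquad
x\mapsto\gamma(x)\otimes\eta\quad\text{for central loops}.
\]
Here $\gamma(x)$ is an arrow of $\Gamma$ whose ends correspond to those of
$x$, and the second formula again uses (S1). By the definition of $K$, such a
map is zero unless $\gamma$ is bijective and the marked vertices correspond.
In that case $\gamma$ is an isomorphism of diagrams.

If $\Gamma'=\Gamma$, each remaining map is composed of an automorphism of
$\Gamma$, automorphisms of the colours, and port operators with coefficients
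in $\E$. By Lemma~\ref{lem:stable} it carries $U$ into $U\otimes\E$, which is
zero in $B_\E$.
\end{proof}

Let $B$ be as in Theorem~\ref{thm:kemer}, and let $\nu$ be the nilpotency
index of $J(B)$. We say that a diagram \emph{belongs to $B$} if it has fewer
than $\nu$ arrows, all its colours occur in $B/J(B)$, and it has no null
vertex when $B$ is unital. Up to isomorphism there are finitely many such
diagrams.

\begin{lemma}\label{lem:detect}
Let $T'=\Id(\E(B))$. If $T_\Gamma\subseteq T'_\Gamma$ for all $\Gamma$
belonging to $B$, then $T\subseteq T'$.
\end{lemma}

\begin{proof}
Write $B=(\prod_vS_v\otimes\KK)\oplus J$, and define $e_v$ and $e_0$ as
before. Suppose that $T\not\subseteq T'$. Then
$e_sf^*(b_1,\dots,b_r)e_t\ne0$ for some multilinear $f\in T$, some indices
$s,t$, and some homogeneous $b_i$. By multilinearity and (S1), we may assume
that each $b_i$ has one of three forms:
\begin{enumerate}[label=\textup{(\alph*)}]
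\item an element of some $S_v$;
\item an element $z_i\in e_vJe_{v'}$, where $v\ne v'$ or $v=v'=0$;
\item $a_iz_i$, where $v\ne0$, $a_i\in S_v$, and $z_i\in e_vJe_v$
supercommutes with $S_v$.
\end{enumerate}
Let $\Gamma$ have the indices that occur as its vertices, with a link $x_i$
for each $b_i$ of type (b) and a central loop $x_i$ for each $b_i$ of type
(c). A nonzero monomial in the value gives a trail through all the vertices.
Thus $\Gamma$ is a diagram belonging to $B$.

Define $\rho:A_\Gamma\to B_\E$ to be the inclusion on $S_\Gamma$, with
$\rho(x_i)=z_i\otimes\eta_i$. Here $\eta_i$ is $1$ for even $z_i$ and a new
exterior generator for odd $z_i$. Replacing each $z_i$ by $x_i$ in
$e_sf^*(b_1,\dots,b_r)e_t$ gives $g\in T(A_\Gamma)\cap P_\Gamma$. By
\eqref{eq:sign}, $\rho(g)\ne0$, so $g\notin T'(A_\Gamma)$. This contradicts
Lemma~\ref{lem:proper}.
\end{proof}

\subsection{Irreducible and meet-prime ideals}

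We use the terms irreducible and meet-prime in any lattice.

\begin{theorem}\label{thm:lattice}
\leavevmode
\begin{enumerate}
\item For each diagram $\Gamma$, the map $T\mapsto T_\Gamma$ is a lattice
homomorphism onto the lattice of stable subspaces. For each stable $U$ there
is a $T$-ideal $I(\Gamma,U)$ with $I(\Gamma,U)_\Gamma=U$ and
\begin{equation}\label{eq:galois}
T\subseteq I(\Gamma,U)\iff T_\Gamma\subseteq U .
\end{equation}
\item If $U\ne W_\Gamma$, then $I(\Gamma,U)$ is nonzero and proper, and it
determines $(\Gamma,U)$ up to isomorphism.
\item If $B\ne0$ is as in Theorem~\ref{thm:kemer}, then $\Id(\E(B))$ is a
finite intersection of ideals $I(\Gamma,U)$, with $\Gamma$ belonging to $B$
and $U$ a proper irreducible stable subspace.
\item A nonzero proper $T$-ideal is irreducible, respectively meet-prime, if
and only if it is $I(\Gamma,U)$ for a proper stable subspace $U$ that is
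irreducible, respectively meet-prime.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The map preserves finite intersections by Theorem~\ref{thm:null}(ii), and
arbitrary sums by Lemma~\ref{lem:proper}. We have $\F_\Gamma=W_\Gamma$. Let
$U\ne W_\Gamma$ be stable, and put $T^U=\Id(\E(B(\Gamma,U)))$. Then
$T^U(A_\Gamma)\subseteq K$, so $(T^U)_\Gamma\subseteq U$.
Lemma~\ref{lem:compare} and Theorem~\ref{thm:null}(i) give the reverse
inclusion. So the map is surjective. Define $I(\Gamma,U)$ as the sum of all
$T$ with $T_\Gamma\subseteq U$.

(ii) The ideal contains $T^U\ne0$, and is proper because
$\F_\Gamma\not\subseteq U$. Suppose that it equals $I(\Gamma',U')$. Then
$(T^U)_{\Gamma'}\subseteq U'\ne W_{\Gamma'}$. Theorem~\ref{thm:null}(i)
supplies a homomorphism as in Lemma~\ref{lem:compare}, so
$\|\Gamma'\|\le\|\Gamma\|$. By symmetry equality holds, and
$\Gamma'\cong\Gamma$. The subspace $U$ is recovered from (i).

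(iii) Put $T=\Id(\E(B))$. By Lemma~\ref{lem:detect}, $T$ is the intersection
of the ideals $I(\Gamma,T_\Gamma)$ with $\Gamma$ belonging to $B$. Each
$T_\Gamma\ne W_\Gamma$ is a finite intersection of proper irreducible stable
subspaces. By \eqref{eq:galois},
$I(\Gamma,U\cap U')=I(\Gamma,U)\cap I(\Gamma,U')$.

(iv) An irreducible ideal equals one of the terms in (iii). Conversely, let
$U$ be irreducible and $I(\Gamma,U)=T\cap T'$. Then
$U=T_\Gamma\cap T'_\Gamma$, so $T_\Gamma=U$, say, and $T=I(\Gamma,U)$ by
\eqref{eq:galois}. Meet-prime ideals are irreducible. By (i) and
\eqref{eq:galois}, $I(\Gamma,U)$ is meet-prime exactly when $U$ is.
\end{proof}

\section{Classification of meet-prime \texorpdfstring{$T$}{T}-ideals}
\label{sec:class}

Theorem~\ref{thm:lattice} reduces the classification to the structure of the
modules $W_\Gamma$. We describe their submodules by words and determine when
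a simple summand has multiplicity one.

\subsection{Words and stable subspaces}

\begin{definition}\label{def:word}
A \emph{letter} is either $0$ or a symbol $v$ labelled by a colour $S_v$ and
a partition $\lambda_v$. A \emph{word} is a sequence $w=v_0\cdots v_k$ of
letters, other than the single letter $0$, in which adjacent letters are
distinct unless both are $0$. Two words are \emph{isomorphic} if they differ
by a renaming of non-null letters that preserves labels.

The diagram $\Gamma_w$ has the letters of $w$ as vertices, a link
$v_{j-1}\to v_j$ for each $j$, and $|\lambda_v|$ central loops at $v$. Its
marked vertices are $s=v_0$ and $t=v_k$. We regard $w$ as a trail. A trail is
\emph{even} if, at each vertex of balanced colour, its pairing differs from
that of $w$ by an even permutation. The word is \emph{rigid} if every even
trail spells a word isomorphic to $w$.

Let $G_w$ be the group of automorphisms of the quiver of links that fix
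$s$, $t$ and $0$, preserve labels, and carry $w$ to an even trail.
\end{definition}

An automorphism fixing a trail fixes every link and every vertex. Thus $G_w$
acts freely on the even trails, and $w$ is rigid exactly when this action is
transitive.

Let $\Cl_w$ be the Clifford algebra with anticommuting odd generators $u_a$,
one for each port $a$ at a vertex of type $\Qtype$. We impose $u_a^2=1$ for
in-ports and $u_a^2=-1$ for out-ports. The number of generators is even, so
the centre is $\kk$. Let $g\in G_w$. The pairings of $w$ and $gw$ on these
ports differ by an even permutation, so $g$ has the same sign on the in-ports
and on the out-ports. Its action on these ports is therefore a product of an
even number of transpositions $(a\,b)$ of like ports. The product $c_g$ of the
corresponding elements $u_a-u_b$ is an even unit with
$c_gu_ac_g^{-1}=u_{ga}$. This property determines $c_g$ up to a scalar.

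\begin{definition}\label{def:Rw}
Let $R_w\subseteq\Cl_w\otimes\kk G_w$ be spanned by the elements
$c_g\otimes g$.
\end{definition}

The algebra $R_w$ is a twisted group algebra, and is semisimple by Maschke's
theorem. It is $\kk G_w$ if no letter has type $\Qtype$. For a partition
$\lambda$ of $l$, let $d(m,\lambda)$ be the multiplicity of the Specht module
$V_\lambda$ in $D(m,l)$.

Call two trails of a diagram equivalent if all $\epsilon_v$ take the same
values on them. A \emph{type} of $\Gamma$ is an equivalence class of trails
together with a partition $\lambda_v$ of each $l_v$. Choosing a trail in the
class identifies $\Gamma$ with $\Gamma_w$ for a word $w$, and the class with
the set of even trails.

\begin{proposition}\label{prop:stable}
The lattice of stable subspaces of $W_\Gamma$ is a direct product with one
factor for each $\Aut\Gamma$-orbit of types. The factor represented by $w$ is
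the lattice of submodules of a free $R_w$-module $H_w$ of rank
\begin{equation}\label{eq:rank}
r_w=\frac{\#\{\text{even trails}\}}{|G_w|}\prod_{v\ne0}d(m_v,\lambda_v).
\end{equation}
In particular, $W_\Gamma$ is a semisimple $\mathcal H_\Gamma$-module.
\end{proposition}

\begin{proof}
Number the central loops at each vertex. Then
$\Aut\Gamma=(\prod_v\Sg_{l_v})\rtimes G^0$, where $G^0$ preserves the
numbering. The algebra $\mathcal K$, the $\epsilon_v$ and the group
$\prod_v\Sg_{l_v}$ commute with one another. Let $\mathcal M$ be the algebra
they generate. By \eqref{eq:W} and \eqref{eq:K}, $W_\Gamma$ is a direct sum of
absolutely simple $\mathcal M$-modules $L=Y\otimes\bigotimes_vV_{\lambda_v}$.
Here $Y$ is the simple $\mathcal K$-module, and the $\epsilon_v$ act by the
signs of a class of trails. So the isotypic components are indexed by types.

The group $G^0$ normalizes $\mathcal M$ and permutes the types. The stabilizer
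of the type of $w$ is $G_w$. A stable subspace is the sum of its
intersections with the isotypic components. It is therefore specified by
choosing a $G_w$-invariant $\mathcal M$-submodule of one component in each
orbit. Write this component as $L\otimes H_w$, where
$H_w=\Hom_{\mathcal M}(L,W_\Gamma)$. Its $\mathcal M$-submodules are the spaces
$L\otimes H'$ with $H'\subseteq H_w$.

We next find how $G_w$ acts. Separating the matrix factors in \eqref{eq:K}
gives $\mathcal K=\End(X)\hot\Cl_w$. The superspace $X$ is a tensor product
over the ports, each factor being a space of column or row vectors. For
$g\in G_w$, let $k_g\in\End(X)$ permute these factors according to $g$, with
the sign rule. Then $k_g$ is even and $k_gk_h=k_{gh}$. Let $\theta_g$ be the
operator on $L$ that acts on $Y$ as $k_g\otimes c_g$ and permutes the factors
$V_{\lambda_v}$ according to $g$. On $L$ we have
$\theta_gx=(gxg^{-1})\theta_g$ for $x\in\mathcal M$, and the $\theta_g$
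multiply with the same cocycle as the $c_g$. Hence
\[
\phi\cdot(c_g\otimes g)=g^{-1}\phi\,\theta_g
\]
makes $H_w$ a right $R_w$-module. The space $L\otimes H'$ is $G_w$-invariant
exactly when $H'$ is a submodule.

Finally, $H_w$ is the direct sum of the spaces $\Hom_{\mathcal M}(L,W_\tau)$
over the even trails $\tau$. Each has dimension $\prod_vd(m_v,\lambda_v)$,
and $G_w$ permutes them freely. So $H_w$ is free of the stated rank. The
lattice of stable subspaces is thus complemented, which proves
semisimplicity.
\end{proof}

Irreducible proper submodules of a semisimple module are maximal. Together
with Theorem~\ref{thm:lattice}, this completes the proof of
Theorem~\ref{main:lattice}.

\subsection{Multiplicity one}

The count of tableaux in the next proof is the one associated with
derangements in the work of D\'esarm\'enien and Wachs \cite{DW}.

\begin{lemma}\label{lem:d}
We have $d(m,\lambda)=1$ exactly in the following cases.
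\begin{enumerate}
\item $m=1$, and $\lambda$ is $\varnothing$, $(1^{2j})$, $(j,1)$, $(2,2)$ or
$(2,1,1)$, with $j\ge1$.
\item $m=2$, and $\lambda$ has at most one row.
\item $m\ge3$ and $\lambda=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a vector space of large dimension. By Schur--Weyl duality,
$d(m,\lambda)$ is the multiplicity of the Schur module of shape $\lambda$ in
the subspace of $\kk\langle V\rangle^{\otimes m}$ killed by the derivations
induced by linear maps $V\to\kk$. The Poincar\'e--Birkhoff--Witt theorem gives
$\kk\langle V\rangle\cong\Sym(V)\otimes\mathcal B$, where $\mathcal B$ is the
algebra of proper polynomials \cite[Section~4.3]{Drensky}. The derivations
act on the first factor only. The subspace in question is therefore
\[
\Sym(V)^{\otimes(m-1)}\otimes\mathcal B^{\otimes m}
\cong\kk\langle V\rangle^{\otimes(m-1)}\otimes\mathcal B .
\]
Write $f^{\lambda/\mu}$ for the number of standard tableaux of shape
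$\lambda/\mu$, and let $l=|\lambda|$.

Suppose that $m\ge2$. The constant term of $\mathcal B$ contributes
$\binom{l+m-2}{l}f^\lambda$. So $d(m,\lambda)=1$ forces $l=0$, or $m=2$ and
$\lambda$ a row or a column. For a column with $l\ge2$, the summand
$\bigwedge^2V\subseteq\mathcal B$ contributes a second copy. For a row there
is no further contribution, since $\mathcal B=\kk$ in one variable.

Suppose that $m=1$. The character of $\mathcal B$ is
$(1-\mathsf e_1)^{-1}\sum_k(-1)^k\mathsf e_k$, where the $\mathsf e_k$ are the
elementary symmetric functions. Thus
$d(1,\lambda)=\sum_k(-1)^kf^{\lambda/(1^k)}$. This counts the standard
tableaux for which the largest $k$ with $1,\dots,k$ in the first column is
even. A column has multiplicity one exactly when its length is even. If
$\lambda_1\ge2$, the count is $\sum_{j\ge1}f^{\lambda/(2,1^{2j-1})}$, which is
zero for a row. Otherwise its first term is positive. That term equals one
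exactly when $\lambda$ contains at most one of the cells $(1,3)$, $(2,2)$,
$(3,1)$, that is, when $\lambda$ is $(l-1,1)$, $(2,2)$ or $(2,1^{l-2})$. The
later terms vanish exactly when $\lambda$ has at most three rows. This gives
(i).
\end{proof}

We call $w$ \emph{admissible} if $(m_v,\lambda_v)$ is in the list of
Lemma~\ref{lem:d} for every letter $v\ne0$. Note that $m_v$ is the number of
occurrences of $v$ in $w$.

\begin{theorem}\label{thm:classification}
The nonzero proper meet-prime $T$-ideals are in bijection with the pairs
$(w,D)$, where $w$ is an admissible rigid word up to isomorphism and $D$ is a
simple component of $R_w$ that is a division algebra. The ideal attached to
$(w,D)$ is $I(\Gamma_w,U)$, where $W_{\Gamma_w}/U$ corresponds to the
$D$-isotypic component of $H_w$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lattice}, we must list the pairs $(\Gamma,U)$ with $U$ a
proper meet-prime stable subspace, up to isomorphism.

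In a semisimple module of finite length, a proper meet-prime submodule is
maximal, and the simple quotient has multiplicity one. Indeed, if the
multiplicity were larger, the submodule would contain the intersection of
two other maximal submodules. Conversely, suppose that the quotient has
multiplicity one. Then a submodule fails to lie in the maximal submodule
exactly when it contains the unique copy of that simple module. So the
maximal submodule is meet-prime.

We apply this to the factors in Proposition~\ref{prop:stable}. If $D'$ is a
division algebra, the simple module of a component $\Mat_j(D')$ of $R_w$ has
multiplicity $jr_w$ in $H_w$. By \eqref{eq:rank} and Lemma~\ref{lem:d}, this
equals one exactly when $j=1$ and $w$ is rigid and admissible.

It remains to rule out repetitions. If two rigid words represent the same
orbit of types, then one is isomorphic to the word spelled by an even trail
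of the other. So they are isomorphic. For a fixed word, different components
$D$ give different subspaces $U$. The resulting pairs $(\Gamma_w,U)$ are not
isomorphic, because $\Aut\Gamma_w$ preserves each stable subspace.
\end{proof}

\subsection{The shape of rigid words}

In this subsection we allow the single letter $0$ as a word. Call a word
\emph{periodic} if it is an initial segment of a sequence
\[
a_1w_1^{(1)}a_2w_2^{(1)}\cdots a_rw_r^{(1)}\,
a_1w_1^{(2)}a_2w_2^{(2)}\cdots a_rw_r^{(2)}\,a_1\cdots
\]
that ends in one of the $a_i$ and contains $a_1$ at least twice. Here the
$a_i$ are distinct letters. Each \emph{stretch} $w_i^{(j)}$ in the word is
isomorphic to a fixed, possibly empty, word $w_i$, and its letters occur
nowhere else. Let $n_i$ be the number of stretches following $a_i$.

The exchanges of subtrails used below are classical; see \cite{Pevzner}.

\begin{proposition}\label{prop:shape}
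Suppose that no letter of balanced colour is repeated in $w$. Then $w$ is
rigid if and only if it is one of the following:
\begin{enumerate}
\item a single letter;
\item a concatenation $w'w''$ of rigid words with no common letter;
\item a periodic word in which each nonempty $w_i$ is rigid.
\end{enumerate}
In these cases $G_w$ is, respectively, trivial, $G_{w'}\times G_{w''}$, and
$\prod_iG_{w_i}\wr\Sg_{n_i}$, where the group of an empty word is trivial.
\end{proposition}

\begin{proof}
All trails are even. If $w=w'w''$ with no common letter, the trails of $w$ are
the concatenations of trails of $w'$ and $w''$. So $w$ is rigid exactly when
both are. In a periodic word, each nonempty stretch is entered by one link
and left by one link. A trail therefore runs cyclically through
$a_1,\dots,a_r$. After each $a_i$ it traverses a whole stretch $w_i^{(j)}$,
along some trail of that stretch. Hence the words in (iii) are rigid. In each
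case the stated group acts by automorphisms, simply transitively on the
trails, and so equals $G_w$.

Conversely, let $w$ be rigid, not a single letter, and not a concatenation of
words with no common letter. Its first letter $a$ is then repeated. Write
$w=C_1\cdots C_nC_{n+1}$, with $n\ge1$, where each block begins with $a$ and
contains no other $a$. Every trail has the letter $a$ in the same positions
as $w$. Permuting $C_1,\dots,C_n$ gives a trail. So these blocks have equal
lengths, and each permutation of them is induced by a renaming of letters
that fixes $C_{n+1}$ letter by letter.

Call a letter \emph{shared} if it occurs in two blocks. Suppose that $b\ne a$
occurs in $C_i$ and $C_j$, with $i<j$. Exchanging the two pieces from $a$ to
$b$ gives a trail, and must preserve the length of $C_i$. Thus $b$ has the
same offset in both blocks, and occurs only once in each. If $h\le n$ and
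$h\ne i,j$, the renaming that exchanges $C_i$ and $C_h$ fixes $C_j$, and so
fixes $b$. Hence $b$ occurs in all of $C_1,\dots,C_n$. List the shared letters
by offset as $a_1=a,a_2,\dots,a_r$.

An unshared letter cannot occur on both sides of a shared letter $b$ within a
block. Otherwise the closed subtrail between these occurrences passes through
$b$. It could then be moved to the occurrence of $b$ in another block, which
would change the positions of $a$. Thus the letters of each stretch between
consecutive shared letters occur nowhere else. The same would hold for a
final stretch, so by our assumption $w$ ends in a shared letter.

Suppose that $C_{n+1}$ has consecutive shared letters $a_i,a_j$ with $j>i+1$.
Then $n\ge2$, since $a_{i+1}$ is shared. Exchange the pieces from $a_i$ to
$a_j$ in $C_1$ and $C_{n+1}$. The first two blocks now have different letters
at the offset of $a_{i+1}$, contradicting rigidity. So $C_{n+1}$ skips no
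shared letter.

The stretches following $a_i$ have equal lengths. Exchanging two of them shows
that they are isomorphic. Replacing one of them by any of its trails shows
that it is rigid. Therefore $w$ has the form (iii).
\end{proof}

\begin{corollary}\label{cor:affine}
The proper meet-prime $T$-ideals that are identity ideals of
finite-dimensional algebras correspond to the pairs $(w,\chi)$ of the
following kind. The word $w$ is admissible, is built as in
Proposition~\ref{prop:shape}, and has only colours $\Mat_{n|0}$; and $\chi$ is
a homomorphism $G_w\to\{\pm1\}$.
\end{corollary}

\begin{proof}
For such an ideal, Theorem~\ref{thm:lattice}(ii) and (iii) show that all the
colours are purely even. Conversely, let $I=I(\Gamma,U)$ have purely even
colours and $n$ arrows. The quotient of $A_\Gamma/I(A_\Gamma)$ by the monomials
of degree greater than $n$ is finite-dimensional. By \eqref{eq:galois}, its
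identity ideal is $I$.

Here $R_w=\kk G_w$, and $G_w$ is built from symmetric groups by direct and
wreath products. So $\kk G_w$ is a product of matrix algebras over $\kk$
\cite[Chapter~4]{JK}, and $G_w$ is generated by involutions. The division
components therefore correspond to the homomorphisms $\chi$.
\end{proof}

\begin{example}
In the following words all partitions are empty.
\begin{enumerate}
\item Let $w=aba$, with both colours equal to $\kk$. Then $B(\Gamma_w,0)$ is
the algebra of upper triangular $3\times3$ matrices with equal first and last
diagonal entries. Each nonzero ideal contains $E_{13}$, which spans the image
of $W_{\Gamma_w}$. So the identities of this algebra form the meet-prime ideal
attached to $w$.
\item Let $w=abaca$, where $b$ and $c$ have different colours. There are two
even trails, and $G_w=1$. This gives a family of irreducible $T$-ideals
indexed by $\mathbb P^1(\kk)$, none of which is meet-prime.
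\item Suppose that each repeated letter of $w$ is balanced and occurs exactly
twice. Then $w$ is its only even trail, so it gives exactly one meet-prime
ideal. The repeated letters may be interlaced in any pattern.
\item Let $w=(ab)^4a$, with colours $\Qtype_1$ for $a$ and $\kk$ for $b$. This
word is rigid. The permutations $(12)(34)$ and $(13)(24)$ of the four links
$a\to b$ give anticommuting units of $R_w$. So over an algebraically closed
field $w$ gives no meet-prime ideal, and the twist in $R_w$ cannot be ignored.
\end{enumerate}
\end{example}

\section{Applications to infinite intersections}\label{sec:infinite}

Lemma~\ref{lem:detect} involves only finitely many finite-dimensional spaces.
This turns infinite intersections into finite ones.

\begin{theorem}\label{thm:infinite}
Let $T_i=\Id(\E(B_i))$, $i\in\Omega\ne\varnothing$, with $B_i$ as in
Theorem~\ref{thm:kemer} and $J(B_i)^\nu=0$ for a fixed $\nu$. Put
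$\mathfrak a=\bigcap_iT_i$. Then $\mathfrak a\ne0$ if and only if only finitely
many colours occur in the $B_i/J(B_i)$. In that case $\mathfrak a$ is the
intersection of finitely many $T_i$, and each meet-prime ideal containing
$\mathfrak a$ contains some $T_i$.
\end{theorem}

\begin{proof}
Let $0\ne f\in\mathfrak a$. If $\Mat_{p|q}$ or $\Qtype_p$ occurs, then $f$ is an
identity of $\Mat_p(\kk)$, so $2p\le\deg f$. Hence finitely many colours occur.

Conversely, assume that finitely many colours occur. Up to isomorphism, the
diagrams belonging to some $B_i$ form a finite set $\mathcal G$. Among the
finite intersections $\mathfrak b$ of the $T_i$, choose one minimizing
$\sum_{\Gamma\in\mathcal G}\dim\mathfrak b_\Gamma$. For each $i$ and each
$\Gamma\in\mathcal G$, we then have
$\mathfrak b_\Gamma=(\mathfrak b\cap T_i)_\Gamma\subseteq(T_i)_\Gamma$.
Lemma~\ref{lem:detect} gives $\mathfrak b\subseteq T_i$, so
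$\mathfrak a=\mathfrak b$. This ideal is nonzero because $\F$ has no zero
divisors. The last assertion follows.
\end{proof}

A bound on $\dim B_i/J(B_i)$ allows only finitely many colours. Thus
Theorem~\ref{thm:infinite} and Theorem~\ref{thm:products}(i) below contain
\cite[Theorem~5.2]{ZZ}.

\begin{example}\label{ex:sharp}
Both hypotheses of Theorem~\ref{main:infinite} are needed. Let $I$ be any
$T$-ideal containing no power of $\F$. The ideals $I+\F^n$ have intersection
$I$, and none of them lies in $I$. So the bound $\nu$ cannot be omitted.

Next, the ideals $\Id(\Mat_n(\kk))$ have $\nu=1$ and intersection zero. None
of them lies in the meet-prime ideal $\Id(\E)$, since the standard polynomial
$\st_{2n}$ vanishes on $\Mat_n(\kk)$ but not on $\E$.
\end{example}

\begin{proposition}\label{prop:complete}
Let $I$ be a proper $T$-ideal. The inclusion $\bigcap_iT_i\subseteq I$ implies
$T_i\subseteq I$ for some $i$, for arbitrary families of $T$-ideals, if and
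only if there is $n\ge1$ such that $I$ is the largest $T$-ideal not containing
$x^n$, or the largest one not containing $\st_n$.
\end{proposition}

\begin{proof}
Suppose that $I$ has this property. Then it is meet-prime, and contains some
$\F^r$ by Example~\ref{ex:sharp}. Write $I=I(\Gamma,U)$. A non-null vertex $v$
would give $e_v\in\F^r(A_\Gamma)$, and hence $U=W_\Gamma$. So $\Gamma$ is the
null vertex with $n\ge1$ loops. In this case $T_\Gamma$ is the multilinear part
of $T$ of degree $n$, and $R_w=\kk\Sg_n$. The division components are those of
the trivial and sign characters. By \eqref{eq:galois}, they give the largest
$T$-ideals not containing $x^n$ and $\st_n$.

Conversely, for these ideals $T\not\subseteq I$ means that $T$ contains one
fixed polynomial. This condition is preserved by arbitrary intersections.
\end{proof}

\section{Applications to products of \texorpdfstring{$T$}{T}-ideals}
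\label{sec:products}

We show that multiplying $T$-ideals corresponds to concatenating diagrams. We
use the following form of Lewin's theorem \cite{Lewin}. Let $I,I'$ be ideals of
$\F^+$, and let $f\in I\cap I'$. Then $f\in II'$ if and only if
$\delta_xf=0$ in $\F^+/I\otimes\F^+/I'$ for every variable $x$. Here $\delta_x$
sends a monomial to the sum of the $a\otimes b$ over all its factorizations
$axb$.

In this section we also allow the diagram $\mathbf 0$ consisting of the null
vertex alone. We put $A_{\mathbf 0}=0$, $P_{\mathbf 0}=W_{\mathbf 0}=\kk e_0$,
$T_{\mathbf 0}=0$ and $I(\mathbf 0,0)=\F$.

\begin{definition}
Let $\Gamma,\Gamma'$ have marked vertices $s,t$ and $s',t'$. The diagram
$\Gamma\Gamma'$ is their disjoint union with a new link $y:t\to s'$, with the
null vertices identified, and with marked vertices $s,t'$. The map
$g\otimes g'\mapsto gyg'$ identifies $P_\Gamma\otimes P_{\Gamma'}$ with the part
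of $P_{\Gamma\Gamma'}$ along concatenated trails. Let $\pi$ be the projection
onto this part that kills the other trails.
\end{definition}

\begin{proposition}\label{prop:product}
Let $I=I(\Gamma,U)$ and $I'=I(\Gamma',U')$, with $U$ and $U'$ proper. Then
\[
T\subseteq II'\iff
\pi(T_{\Gamma\Gamma'})\subseteq U\otimes W_{\Gamma'}+W_\Gamma\otimes U'.
\]
\end{proposition}

\begin{proof}
Write $A=A_\Gamma$ and $A'=A_{\Gamma'}$. Sending $y$ to $e_t\otimes e_{s'}$ maps
$A_{\Gamma\Gamma'}$ onto
\[
\Theta=\begin{pmatrix}A&A^+e_t\otimes e_{s'}(A')^+\\0&A'\end{pmatrix}.
\]
This map restricts to $\pi$ on $P_{\Gamma\Gamma'}$, and it respects
multidegrees and the idempotents $e_v$. In Lemma~\ref{lem:proper}, use the same
in-ports for $\Gamma\Gamma'$ as for $\Gamma$ and $\Gamma'$, the start mark of
$\Gamma'$ becoming the head of $y$. Then $\pi\pr=(\pr\otimes\pr)\pi$, and so
\begin{equation}\label{eq:theta}
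\pi(T_{\Gamma\Gamma'})
=(\pr\otimes\pr)\bigl(T(\Theta)\cap(P_\Gamma\otimes P_{\Gamma'})\bigr)
\subseteq T(\Theta)\cap(W_\Gamma\otimes W_{\Gamma'}).
\end{equation}

Suppose that $T\subseteq II'$. Replacing $A$ and $A'$ by $A/I(A)$ and
$A'/I'(A')$ gives a triangular quotient of $\Theta$ whose Grassmann envelope
satisfies $II'$. So $T(\Theta)$ vanishes in this quotient. The space
$W_\Gamma/U\otimes W_{\Gamma'}/U'$ embeds in its corner. The required inclusion
follows from \eqref{eq:theta}.

Suppose that $T\not\subseteq II'$, and choose a multilinear
$f\in T\setminus II'$. If $f\notin I$ or $f\notin I'$, replace $f$ by $fx$ or
$xf$, respectively, where $x$ is a new variable. By Lewin's theorem, in all
cases $\delta_xf\ne0$ for some $x$. Hence the other variables can be divided
into sets $Z$ and $Z'$ with the following property. If $\sum_ja_jxb_j$ is the
part of $f$ in which $Z$ precedes $x$ and $Z'$ follows it, then
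$\sum_ja_j\otimes b_j\ne0$ in $\F^+/I\otimes\F^+/I'$.

On multilinear polynomials $a$ in $Z$, consider the linear maps
\[
\phi(a)=\pr\bigl(c\,a^*(\mathbf m)\,d\bigr)+U\in W_\Gamma/U .
\]
Here $c\in e_sA^+$, $d\in A^+e_t$ and the entries of the tuple $\mathbf m$ in $A$
are homogeneous monomials that together contain each arrow once. These maps
kill $I$. If they all kill $a$ and $Z\ne\varnothing$, then the $T$-ideal generated
by $a$ lies in $I$, by \eqref{eq:galois}. If $Z=\varnothing$, some $\phi(1)$ is
nonzero, since $U\ne W_\Gamma$. So the maps $\phi$ are jointly injective modulo
$I$. The same holds for the maps $\phi'$ defined by data $c',\mathbf m',d'$ for
$\Gamma'$.

Choose $\phi$ and $\phi'$ with $\sum_j\phi(a_j)\otimes\phi'(b_j)\ne0$. In
$\Theta$, substitute $\mathbf m$ for $Z$, $d\otimes c'$ for $x$, and $\mathbf m'$
for $Z'$ in $f^*$. Multiply by $c$ on the left and $d'$ on the right. Only the
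terms $a_jxb_j$ survive, and we obtain
\[
\pm\sum_jc\,a_j^*(\mathbf m)\,d\otimes c'\,b_j^*(\mathbf m')\,d'
\in T(\Theta)\cap(P_\Gamma\otimes P_{\Gamma'}).
\]
By \eqref{eq:theta}, $\pi(T_{\Gamma\Gamma'})$ has nonzero image in
$W_\Gamma/U\otimes W_{\Gamma'}/U'$.
\end{proof}

\begin{theorem}\label{thm:products}
\leavevmode
\begin{enumerate}
\item Let each of $I_0,\dots,I_k$ be $\F$ or a nonzero proper verbally prime
$T$-ideal. Then $I_0\cdots I_k$ is meet-prime if and only if at most two factors
equal $\F$.
\item Let $\kk$ be algebraically closed, and let $I,I'$ be meet-prime. If one of
them is the identity ideal of a nonzero unital algebra, then $II'$ is
meet-prime.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The product consisting of the single factor $\F$ is trivially meet-prime.
In the other cases let $w=v_0\cdots v_k$, where $v_j=0$ if $I_j=\F$, and
otherwise $v_j$ is a new letter with $I_j=\Id(\E(S_{v_j}))$ and empty partition.
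All trails are even. Let $U_w$ be the sum of the $W_\tau$ with
$\tau\notin G_ww$. It is the largest stable subspace whose elements have zero
component along $w$.

We claim that $I_0\cdots I_k=I(\Gamma_w,U_w)$. This is clear for one factor,
including the case of $\mathbf 0$. Write $w=w'v_k$. By induction and
Proposition~\ref{prop:product}, $T\subseteq I_0\cdots I_k$ exactly when
$T_{\Gamma_w}$ has zero component along $(gw')v_k$ for all $g\in G_{w'}$. Each
such $g$ extends to an automorphism of $\Gamma_w$. So the condition is
$T_{\Gamma_w}\subseteq U_w$, which proves the claim.

In Proposition~\ref{prop:stable}, $U_w$ corresponds to a submodule of $H_w$ with
quotient $R_w$. Thus the product is meet-prime exactly when $w$ is rigid and
$R_w$ is a division algebra. If $0$ occurs at most twice, then $w$ is the only
trail and $R_w=\kk$.

Suppose that $0$ occurs at least three times and that $w$ is rigid. Then some
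involution $g\in G_w$ exchanges the first two closed subtrails between
consecutive occurrences of $0$, and fixes the other links. Let the first of
these subtrails contain $r$ letters of type $\Qtype$. We may take
$c_g=\prod_a(u_a-u_{ga})$, over the $r$ in-ports and $r$ out-ports at those
letters. The factors anticommute, so $c_g^2=(-1)^r2^r(-2)^r=4^r$. Hence
$2^{-r}c_g\otimes g$ is a nonscalar element with square one, and $R_w$ is not a
division algebra.

(ii) We may assume that both ideals are nonzero. Write $I=I(\Gamma,U)$ and
$I'=I(\Gamma',U')$, with $U,U'$ proper. Suppose, for instance, that
$I=\Id(\E(B))$ is the identity ideal of a nonzero unital algebra. Its multilinear
elements remain in $I$ when some variables are set equal to $1$. Hence
$I=\Id(\E(\KK\oplus B))$, where a unit has been adjoined to $B$. By
Theorem~\ref{thm:lattice}(ii) and (iii), $\Gamma$ has no null vertex.

Thus no vertices are identified in $\Gamma\Gamma'$, and every trail is a
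concatenation. It follows that $W_{\Gamma\Gamma'}=W_\Gamma\otimes W_{\Gamma'}$ and
$\Aut(\Gamma\Gamma')=\Aut\Gamma\times\Aut\Gamma'$. The parity operator of
$W_\Gamma$ belongs to $\mathcal H_\Gamma$, so
$\mathcal H_{\Gamma\Gamma'}=\mathcal H_\Gamma\otimes\mathcal H_{\Gamma'}$.
Proposition~\ref{prop:product} gives
\[
II'=I\bigl(\Gamma\Gamma',\,U\otimes W_{\Gamma'}+W_\Gamma\otimes U'\bigr).
\]
The modules $W_\Gamma/U$ and $W_{\Gamma'}/U'$ are simple of multiplicity one.
Since $\kk$ is algebraically closed, their tensor product is simple of
multiplicity one in $W_{\Gamma\Gamma'}$. Therefore $II'$ is meet-prime.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKB} E.~Aljadeff and A.~Kanel-Belov, \emph{Representability and Specht
problem for $G$-graded algebras}, Adv. Math. \textbf{225} (2010), 2391--2428.

\bibitem{AK} E.~Aljadeff and Y.~Karasik, \emph{Semisimple algebras and
PI-invariants of finite dimensional algebras}, arXiv:2112.10236.

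\bibitem{BRV} A.~Belov-Kanel, L.~Rowen and U.~Vishne, \emph{Full quivers of
representations of algebras}, Trans. Amer. Math. Soc. \textbf{364} (2012),
5525--5569.

\bibitem{Berele} A.~Berele, paper of 2012 on intersections of products of
verbally prime $T$-ideals. Its Conjecture~3 is quoted here from
\cite[Theorem~5.3]{ZZ}.

\bibitem{DW} J.~D\'esarm\'enien and M.~Wachs, \emph{Descentes des d\'erangements
et mots circulaires}, S\'em. Lothar. Combin. \textbf{19} (1988), 13--21.

\bibitem{Drensky} V.~Drensky, \emph{Free algebras and PI-algebras}, Springer,
Singapore, 2000.

\bibitem{GZ} A.~Giambruno and M.~Zaicev, \emph{Polynomial identities and
asymptotic methods}, Math. Surveys Monogr. 122, Amer. Math. Soc., 2005.

\bibitem{JK} G.~James and A.~Kerber, \emph{The representation theory of the
symmetric group}, Addison-Wesley, 1981.

\bibitem{Kemer} A.~R.~Kemer, \emph{Ideals of identities of associative algebras},
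Transl. Math. Monogr. 87, Amer. Math. Soc., 1991.

\bibitem{Lewin} J.~Lewin, \emph{A matrix representation for associative
algebras.~I}, Trans. Amer. Math. Soc. \textbf{188} (1974), 293--308.

\bibitem{Pevzner} P.~A.~Pevzner, \emph{DNA physical mapping and alternating
Eulerian cycles in colored graphs}, Algorithmica \textbf{13} (1995), 77--105.

\bibitem{Procesi} C.~Procesi, \emph{The geometry of polynomial identities},
arXiv:1502.00764.

\bibitem{Wall} C.~T.~C.~Wall, \emph{Graded Brauer groups}, J. Reine Angew. Math.
\textbf{213} (1964), 187--199.

\bibitem{ZZ} Y.~Zheng and S.~Zhu, \emph{Inclusions and intersections of products
of verbally prime $T$-ideals}, arXiv:2611.09415.

\end{thebibliography}

\end{document}
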